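\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\AAA}{{\mathcal A}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\ddd}{{\rm d}}
\newcommand{\www}{\widetilde}
\newcommand{\paa}{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Wr}{Wr}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
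\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Meromorphic connections of any Poincar\'e rank]
{Unfoldings of meromorphic connections of any Poincar\'e rank
and a construction of F-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Hertling and Manin on universal unfoldings of meromorphic
connections is extended to all Poincar\'e ranks and to connections without
a generating vector. Their generation condition can be replaced by maximal
commutativity of the algebra generated by the polar part. A necessary and
sufficient condition is given for the existence of a universal unfolding
which also induces all unfoldings of finite order. Without this last
requirement the existence of a universal unfolding is undecidable.
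The base of every universal unfolding is an F-manifold.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

\noindent
Consider a germ of a holomorphic vector bundle $H$ of rank $n$ on
$(\C,0)\times(M,0)$ with a flat connection which has a pole of Poincar\'e
rank $r\geq1$ along $z=0$. Its polar part consists of (a) a Higgs field $C$
and (b) an endomorphism $\UU$. They act on $\OO(H)/z^r\OO(H)$ and generate
there a commutative algebra $\AAA$, whose commutant we call $\ZZ$.
An unfolding extends the connection to a larger base. The basic question is
whether there is a universal one.

Malgrange answered it positively, for any $r$, when $M$ is a point and the
leading term is regular \cite[(4.1)]{Mal2}. Hertling and Manin
\cite[Theorem 2.5]{HM2} allowed any $M$. They assumed $r=1$, an injectivity
condition (IC), and the generation condition (GC) that $\AAA$ has a cyclic
vector. Their construction of Frobenius manifolds rests on this theorem.
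They left the case $r>1$ open \cite[Remarks 2.2 (i)]{HM2}.

There are now logarithmic \cite{Re}, mixed \cite{Sh}, and formal and
equivariant \cite{HLYZZ} versions. In all of them $r=1$, and existence is
derived from (GC). Beyond (GC) one has Hertling's classification for $n=2$,
$r=1$ \cite{He2}, and results on restricted classes of deformations at
coalescing eigenvalues \cite{Sab}\cite{Co}.

Our first main result is theorem \ref{main}. It holds for every $r$.
Without any hypothesis it provides an unfolding in all directions of
$\AAA$, which we call a {\it hull}. If all other directions are obstructed
at second order, in particular if $\AAA=\ZZ$, then a hull induces every
unfolding. Corollary \ref{cor} is the pointwise version. It contains the
theorem of Hertling and Manin and settles the case $r>1$. It also applies
to connections for which (GC) fails at every point.

One may ask for a criterion with no hypothesis at all. The answer depends
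on which unfoldings are to be induced. In chapter \ref{s3} we include those
of finite order, as is usual in deformation theory. Then theorem \ref{crit}
gives a necessary and sufficient condition. If the commutant has constant
dimension, it has to be checked only up to an order which depends on $n$,
$r$ and $\dim M$.

Chapter \ref{s4} shows what remains of the construction of Frobenius
manifolds. The base of any universal unfolding is an F-manifold with Euler
field, and hulls provide F-manifolds under a weaker assumption. We do not
construct flat metrics on them.

Chapter \ref{s5} returns to the definition in \cite{HM2}, where only
unfoldings over manifolds count. The natural guess that commutativity of
$\ZZ$ can replace (GC) is false. In fact no effective criterion is
possible: already for $r=1$ the existence of a universal unfolding is
undecidable (theorem \ref{undec}).

Several tools are borrowed. Flows generated by differential operators were
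used for reconstruction in quantum cohomology by Iritani \cite{Ir} and
Givental \cite{Gi}. The proof of theorem \ref{main} (a) follows the
standard proof of versality in singularity theory. The condition in theorem
\ref{crit} is modelled on the $T^1$-lifting principle of Ran and Kawamata
\cite{Ka}, and the convergence proof on \cite{Mal1}. Hilbert's tenth
problem was applied to power series solutions of differential equations by
Denef and Lipshitz \cite{DL}.

\bigskip\noindent
{\bf Index of notations and definitions.}\\
$\AAA$, $\ZZ$, $\QQ$, $\ad$, $\kappa$: def. \ref{dalg}.\\
Complete unfolding, condition $(L_k)$: def. \ref{dcomp}.\\
F-manifold: def. \ref{dF}.\\
Hull, inner unfolding: def. \ref{dalg} (d).\\
Normal basis, period map: after lemma \ref{normal}.\\
Unfolding of order $k$, $\ZZ^{(k)}$: def. \ref{dfin}.\\
Versal and universal unfolding: def. \ref{dunf} (b).\\
Wronskian system: def. \ref{dW}.

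\section{Unfoldings in Poincar\'e rank $r$}\label{s2}

\noindent
All manifolds are germs at $0$. The symbols $\OO_M$, $\TT_M$, $\OO(H)$
denote stalks, $\mm\subset\OO_M$ is the maximal ideal, and $t_1,...,t_m$
are coordinates on $M$. The number $r\geq1$ is fixed.

\begin{definition}\label{dunf}\cite[2.1, 2.3]{HM2}
(a) A {\it connection over $M$} is a holomorphic vector bundle $H$ of rank
$n$ on $(\C,0)\times M$ with a flat connection $\nabla$ on $z\neq0$ such
that $D_0:=z^r\nabla_{z\paa_z}$ and all $D_X:=z^r\nabla_X$, $X\in\TT_M$,
preserve $\OO(H)$. For $r=1$ this is a $(TE)$-structure.

(b) An {\it unfolding} is a connection over $N=M\times\C^l$ with an
identification of its restriction to $M=M\times\{0\}$ with the given one.
We denote it by its base. It {\it induces} an unfolding $N'$ if $N'$ is
isomorphic, compatibly with the identifications, to its pullback by a map
$\varphi:N'\to N$ with $\varphi|_M=\id$. It is {\it versal} if it induces
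every unfolding, and {\it universal} if moreover $\varphi$ is always
unique. The pullback by the projection $N\to M$ is the {\it trivial}
unfolding.
\end{definition}

Put $R_M:=\OO_M[z]/(z^r)$ and $\KK:=\OO(H)/z^r\OO(H)$, and write $\End\KK$
for the $R_M$-linear endomorphisms. Flatness gives
\begin{equation}\label{comm}
[D_X,D_Y]=z^rD_{[X,Y]},\qquad [D_0,D_X]=rz^rD_X.
\end{equation}
So $D_X$ and $D_0$ induce commuting elements $C_X$ and $\UU$ of $\End\KK$.
We write $C_0:=\UU$ and $\nabla_0:=\nabla_{z\paa_z}$, and an index
$i\geq1$ stands for $\paa/\paa t_i$.

\begin{definition}\label{dalg}
(a) $\AAA=\AAA_M$ is the $R_M$-algebra generated by $C_0,...,C_m$.
Its commutant $\ZZ$ is the kernel of
\[
\ad:\End\KK\to(\End\KK)^{m+1},\qquad F\mapsto([C_i,F])_i.
\]

(b) $\QQ\subset\ZZ$ is the cone of those $F$ for which
\[
\bigl([\widehat F,[\nabla_i,\widehat F]]\bmod z^r\bigr)_i\in\im\ad,
\]
where $\widehat F$ is an endomorphism of $H$ which lifts $F$. Here
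$[\nabla_i,\widehat F]$ is holomorphic because $F\in\ZZ$. Adding $z^rS$ to
$\widehat F$ changes the tuple by $\ad[F,S]$, so the lift does not matter.

(c) For an unfolding $N$ define $\kappa=\kappa_N:\TT_N|_M\to\ZZ$ by
$X\mapsto C_X$.

(d) An unfolding $N$ with coordinates $(t,y)$ is {\it inner} if restriction
to $M$ gives an isomorphism $\AAA_N/(y)\AAA_N\to\AAA$. A {\it hull} is an
inner unfolding with $\im\kappa=\AAA$.
\end{definition}

A pullback by $\varphi$ has $\kappa=\kappa_N\circ\ddd\varphi$. An inner
unfolding of an inner unfolding is inner, and trivial unfoldings are inner.

\begin{theorem}\label{main}
Consider any connection over $M$ of Poincar\'e rank $r$.

(a) A hull exists, and every hull induces all inner unfoldings.

(b) One has $\AAA\subset\QQ\subset\ZZ$. Suppose that $\QQ=\AAA$, as is the
case if $\AAA=\ZZ$. Then an unfolding is versal if and only if
$\im\kappa=\AAA$. It is universal if and only if $\kappa$ is an isomorphism
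onto $\AAA$. A universal unfolding exists if and only if $C:\TT_M\to\AAA$
is injective with free cokernel.
\end{theorem}

The space $K_0:=\KK/\mm\KK$ has dimension $rn$. Let
$A_0\subset\End_\C K_0$ be the algebra generated by $z,C_0,...,C_m$.

\begin{corollary}\label{cor}
Suppose that
\begin{list}{}{}
\item[(MC)] $A_0$ is a maximal commutative subalgebra of $\End_\C K_0$.
\end{list}
Then a versal unfolding exists. A universal unfolding exists if and only if
$C:T_0M\to A_0$ is injective. An unfolding $N$ is universal if and only if
$C:T_0N\to A_0$ is bijective.

Condition (MC) holds if some vector generates the fiber $H_{(0,0)}$ under
$C_0,...,C_m$. In that case $\dim A_0=rn$.
\end{corollary}

\begin{proof}
Lift a basis of $A_0$ to $\AAA$. The lifts span a direct summand $\AAA'$ of
the $\OO_M$-module $\End\KK$. On a complement, $\ad$ is injective modulo
$\mm$ by (MC), hence injective. So $\AAA'=\AAA=\ZZ$ is free with fiber
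$A_0$, and theorem \ref{main} applies.

A generating vector of $H_{(0,0)}=K_0/zK_0$ lifts to a cyclic vector
$\zeta$ of $K_0$, as $z$ is nilpotent. An endomorphism commuting with $A_0$
is determined by its value on $\zeta$. So it lies in $A_0$, and
$A_0\cong K_0$.
\end{proof}

\begin{remarks}\label{rex}
(i) For $r=1$ and a cyclic vector $\zeta$, injectivity of $T_0M\to A_0$ is
the condition (IC), and one recovers \cite[Theorem 2.5]{HM2}.

(ii) Let $V_0,V_1$ be vector spaces of dimensions $d_0,d_1\geq2$, and let
$\Gamma$ act by $j$ on $V_j$. The matrix $z^{-1}\ddd x+\Gamma\,\ddd z/z$,
$x\in{\rm Hom}(V_0,V_1)$, defines a $(TE)$-structure with $\UU=0$ and
$A_0=\C\oplus{\rm Hom}(V_0,V_1)$. It satisfies (MC). Take its exterior
tensor product with any $(TE)$-structure of rank $n'$ with (IC) and (GC).
Tensor products of maximal commutative algebras are maximal commutative.
So the product has a universal unfolding of dimension $(1+d_0d_1)n'$, which
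exceeds its rank $(d_0+d_1)n'$. It satisfies (GC) at no point.
\end{remarks}

We turn to the proof of theorem \ref{main}. The first lemma is well known
for $r=1$, cf. \cite[Remarks 3.3 (v)]{HM2}, \cite[Theorem 5.1]{DH}.

\begin{lemma}\label{normal}
For a connection over $N$, any basis over $(\C,0)\times\{0\}$ extends
uniquely to a basis of $\OO(H)$ in which the part $\Omega_N$ of the
connection matrix along $N$ is a polynomial in $z^{-1}$ without constant
term.
\end{lemma}

\begin{proof}
Take any extension $v$, with $\nabla v=v\Omega$, and solve
$\ddd_NG=G\Omega_N$, $G(z,0)=1$, for $z\neq0$. Since the trivial bundle on
$\P^1$ is rigid, $G=G_-G_+$ with $G_+$ holomorphic and invertible near
$z=0$, $G_-$ holomorphic and invertible on $\P^1-\{0\}$, and
$G_-|_{z=\infty}=1$. In the basis $vG_+^{-1}$ one has
$\Omega_N=G_-^{-1}\ddd_NG_-$, which has the required form. Uniqueness
follows from that of the factorization.
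\end{proof}

We fix a basis over $(\C,0)\times\{0\}$ and use on all unfoldings this
{\it normal} extension. Identify $R_N$ with the polynomials in $z$ of
degree $<r$. Then $z^r\Omega_N(X)$ is the matrix of $C_X$. Over $M$ write
\[
\Omega=z^{-r}\Bigl(B_0\frac{\ddd z}{z}+\sum_{i=1}^mB_i\,\ddd t_i\Bigr).
\]
In a normal basis $G=1+\sum_{j\geq1}G_jz^{-j}$, and flatness gives
\begin{equation}\label{B0}
B_0=G^{-1}B_0(z,0)G+z^{r+1}G^{-1}\paa_zG.
\end{equation}
By \cite[Lemma 2.7]{HM2} the connection over $t=0$ extends to a trivial
bundle on $\P^1$ with additional logarithmic poles at $1$ and $\infty$.
So we can and do choose the fixed basis such that $(z-1)B_0$ is a
polynomial in $z$ of degree $\leq r+1$. By \eqref{B0} this then holds
everywhere.

The {\it period map} $p_N:=(G_1,...,G_r)$ determines $\Omega_N$, hence $G$
and $B_0$. Therefore
\begin{equation}\label{per}
N\text{ induces }N'\text{ via }\varphi\iff p_{N'}=p_N\circ\varphi.
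\end{equation}
Also, $C_X=0$ implies $X(p_N)=0$.

Write $\varphi(t,y)=(t,0)+\sum y_\alpha\psi_\alpha(t,y)$. Then \eqref{per}
is a finite system of analytic equations for the $\psi_\alpha$. By Artin's
theorem \cite{Ar}, any formal solution of such a system is approximated to
any order by convergent solutions.

For an unfolding with one parameter $s$, let $z^{-r}F\,\ddd s$ be the new
term of $\Omega$. Put $\paa_0:=z\paa_z-r$ and $\paa_i:=\paa/\paa t_i$.
Flatness implies
\begin{equation}\label{evo}
\paa_sB_i=\paa_iF+z^{-r}[B_i,F],\qquad i=0,...,m.
\end{equation}
Conversely, take a holomorphic solution of \eqref{evo} with the given
values at $s=0$ and with $F$ of degree $<r$ in $z$. Define $T$ on $z\neq0$
by
\begin{equation}\label{gauge}
\paa_sT=z^{-r}TF,\qquad T|_{s=0}=1.
\end{equation}
The gauge transform of the trivial unfolding by $T$ is flat, so it also
satisfies the linear equations \eqref{evo}. Hence it has the matrices
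$B_i$, and the solution is an unfolding. Its basis is normal, because
\eqref{evo} preserves the bound $\deg_zB_i<r$ for $i\geq1$.

\begin{definition}\label{dfin}
An {\it unfolding of order $k\geq0$} consists of matrices $B_i$ modulo
$s^{k+1}$ and $F$ modulo $s^k$ as above which satisfy \eqref{evo} modulo
$s^k$. Its {\it commutant} $\ZZ^{(k)}$ is the algebra of matrices over
$R_M[s]/(s^{k+1})$ which commute with all $B_i$.
\end{definition}

The coefficients of $s^j$ are denoted by $B_i^{(j)}$ and $F^{(j)}$.
The argument with \eqref{gauge} works modulo $s^{k+1}$, so the $B_i$
commute modulo $(z^r,s^{k+1})$. By \eqref{evo}, $F$ lies in the commutant
$\ZZ^{(k-1)}$ of the truncation, and the continuations to order $k+1$
correspond to the lifts of $F$ to $\ZZ^{(k)}$. In particular the unfoldings
of order $1$ correspond to the elements of $\ZZ$, and those which continue
to order $2$ to the elements of $\QQ$. Pulling back by
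$(t,s)\mapsto(t,0)+s\xi(t)$, $\xi\in\TT_N|_M$, one finds
\begin{equation}\label{imQ}
\im\kappa_N\subset\QQ\quad\text{for every unfolding }N.
\end{equation}

\begin{lemma}\label{lead}
Consider two unfoldings over $M\times\C^l$ whose period maps agree modulo
$(y)^k$, $k\geq1$.

(a) Then $G^{-1}G'\equiv1+z^{-r}\Phi\bmod(y)^{k+1}$, where $\Phi$ is a form
of degree $k$ in $y$ with coefficients in $\ZZ$. The period maps agree
modulo $(y)^{k+1}$ if and only if $\Phi=0$.

(b) If the first unfolding is trivial, all values of $\Phi$ lie in $\QQ$.

(c) Suppose that the second unfolding is $\varphi^*N$. Adding to $\varphi$
a form $\xi$ of degree $k$ with coefficients in $\TT_N|_M$ adds
$\kappa_N(\xi)$ to $\Phi$. In particular, if $\kappa_N$ is injective then
inducing maps to $N$ are unique.
\end{lemma}

\begin{proof}
For (a) and (b) it suffices to restrict to the lines $y=s\eta$. There
$F'-F\equiv s^{k-1}S\bmod s^k$ for some $S$, and $B_i'\equiv B_i\bmod s^k$
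by \eqref{evo}. The coefficient of $s^{k-1}$ in
$[B_i,F]\equiv[B_i',F']\equiv0\bmod z^r$ shows $S\in\ZZ$. The equations for
$\paa_sG$ and $\paa_sG'$ give $\Phi=s^kS/k$. This proves (a).

If $F=0$, then $B_i'^{(j)}=0$ for $0<j<k$ and
$kB_i'^{(k)}=\paa_iS+z^{-r}[B_i^{(0)},S]$. The coefficient of $s^{2k-1}$ in
$[B_i',F']$ is $[B_i^{(0)},F'^{(2k-1)}]+[B_i'^{(k)},S]$. It vanishes modulo
$z^r$, so $S\in\QQ$. Part (c) is Taylor's formula for $G$, applied for the
last claim to the lowest term of the difference of two inducing maps.
\end{proof}

For convergence we use Nagumo norms. Fix $\varepsilon>0$ and a polyradius
$\rho$. For a matrix $g=\sum g_{j\alpha}z^jt^\alpha$ put
\[
\|g\|_\theta:=\sum|g_{j\alpha}|\,\varepsilon^j(\theta\rho)^\alpha,\qquad
|g|_k:=\sup_{1/2\leq\theta<1}(1-\theta)^k\|g\|_\theta.
\]
We take $\varepsilon,\rho$ so small that the finitely many given germs have
finite norm $\|\cdot\|_1$. The letter $c$ denotes constants independent of
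$k$, and $\ll$ denotes coefficientwise inequality.

\begin{lemma}\label{conv}
For a solution of \eqref{evo} which is formal in $s$ put
\[
b:=\sum_{k\geq1}\max_i|B_i^{(k)}|_k\,s^k,\qquad
f:=\sum_{k\geq0}|F^{(k)}|_k\,s^k.
\]
Suppose $f\ll\Theta(b)$ for a convergent series $\Theta$ with nonnegative
coefficients. Then the solution converges, uniformly for all solutions with
the same $\Theta$.
\end{lemma}

\begin{proof}
One has $|gg'|_{j+k}\leq|g|_j|g'|_k$ and $|g|_{k+1}\leq|g|_k$. For $i\geq1$
Cauchy's estimate $\|\paa_ig\|_\theta\leq c\|g\|_{\theta'}/(\theta'-\theta)$
with $\theta'-\theta=(1-\theta)/(k+2)$ gives
$|\paa_ig|_{k+1}\leq c(k+1)|g|_k$. The operator $\paa_0$ is bounded on
polynomials of degree $<r$, and division by $z^r$ is bounded. The left side
of \eqref{evo} has the coefficients $(k+1)B_i^{(k+1)}$. Hence
\[
b\ll cs(1+b)f\ll cs(1+b)\Theta(b).
\]
By induction $b$ is dominated by the solution $u$ of $u=cs(1+u)\Theta(u)$,
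which converges by the implicit function theorem. Finally
$\|g\|_{1/2}\leq2^k|g|_k$.
\end{proof}

\begin{lemma}\label{flow}
For each polynomial $h$ over $R_M$ in $m+1$ variables there is a unique
unfolding over $M\times\C$ with $C_{\paa_s}=h(C_0,...,C_m)$.
In particular $\AAA\subset\QQ$.
\end{lemma}

\begin{proof}
For an unfolding of order $k$, the matrix $h(B_0,...,B_m)\bmod z^r$ lies in
$\ZZ^{(k)}$. Taking it as $F$ at each step gives the unique formal
solution. It satisfies $f\ll c(1+b)^{\deg h}$, so it converges.
\end{proof}

The next lemma takes the place of the cyclic vector.

\begin{lemma}\label{key}
An unfolding $N=M\times\C$ is inner if $C_{\paa_s}$ lies in the
$R_N$-algebra generated by $C_0,...,C_m$.
\end{lemma}

\begin{proof}
All objects are taken over $N$. Restriction maps $\AAA_N$ onto $\AAA$.
We must show that $a\in\AAA_N$ and $a\KK\subset s\KK$ imply $a\in s\AAA_N$.

Let $\DD$ be the ring of operators on $\OO(H)$ generated by the functions
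and $D_0,...,D_m$. It maps onto $\AAA_N$. By \eqref{comm} and
$[D_0,z^r]=rz^{2r}$,
\[
z^r\DD=\DD z^r,\qquad[\DD,\DD]\subset z^r\DD,\qquad
[\DD,z^r]\subset z^{2r}\DD.
\]
Choose $P\in\DD$ inducing $C_{\paa_s}$. Then $L:=\nabla_{\paa_s}-z^{-r}P$
preserves $\OO(H)$. Checking on generators, with $[\nabla_{\paa_s},D_i]=0$
and $[z^{-r},D_0]=r$, one finds $[L,\DD]\subset\DD$. Also
$[L,z^r]\in z^r\DD$ and $[L,s]=1$. So $L$ acts on $\KK$, and
$\vartheta:=[L,\cdot\,]$ is a derivation of $\AAA_N$ with $\vartheta(s)=1$.
Put
\[
a_k:=\sum_{j=0}^k\frac{(-s)^j}{j!}\vartheta^j(a),\quad\text{so that}\quad
\vartheta(a_k)=\frac{(-s)^k}{k!}\vartheta^{k+1}(a).
\]
Then $a_k\KK\subset s\KK$. Suppose $a_k\KK\subset s^j\KK$ with
$1\leq j\leq k$, and write $a_kv=s^jw$. Then
\[
js^{j-1}w+s^jLw=a_kLv+\vartheta(a_k)v\in s^j\KK,
\]
so $w\in s\KK$. By induction $a_k\in\AAA_N\cap s^{k+1}\End\KK$. For large
$k$ this module lies in $s\AAA_N$ by the Artin--Rees lemma. As
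$a-a_k\in s\AAA_N$, the claim follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Choose polynomials $h_1,...,h_l$ whose values at $C_0,...,C_m$ form a
minimal system of generators of the $\OO_M$-module $\AAA/C(\TT_M)$. For an
unfolding $N$ with coordinates $(t,y)$, apply lemma \ref{flow} successively
to $h_1,...,h_l$. This gives an unfolding $N^h$ with coordinates
$(t,y,s_1,...,s_l)$, which is inner over $N$ by lemma \ref{key}. By
uniqueness its restriction to $y=0$ is $M^h$. Clearly $M^h$ is a hull.

\medskip
{\bf Part (I).} Suppose that $N$ is inner. Then $N^h$ is inner over $M$.
By Nakayama's lemma the $C_{\paa/\paa t_i}$ and $C_{\paa/\paa s_\alpha}$
generate $\AAA_{N^h}$ as an $\OO_{N^h}$-module. So one can add to each
$\paa/\paa y_\beta$ a combination of the $\paa/\paa t_i$ and
$\paa/\paa s_\alpha$ such that the sum $Y_\beta$ has $C_{Y_\beta}=0$.
Follow the flows of the $Y_\beta$ one after the other until $y=0$. This
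gives a retraction $N^h\to M^h$ which preserves the period map.
By \eqref{per}, $M^h$ induces $N$.

Now let $N$ be any unfolding with $\im\kappa_N=\AAA$ which is induced by
some $\varphi:N\to M^h$. Since the $h_\alpha$ are minimal, $\varphi$ is a
submersion. It therefore has a section which is the identity on $M$, and
$N$ induces $M^h$. This applies to every hull and proves (a).

\medskip
{\bf Part (II).} Suppose $\QQ=\AAA$ and let $N$ be arbitrary. We look for
an automorphism
\[
\chi(t,y,s)=(t+\tau(t,y),\,y,\,s+\sigma(t,y)),\qquad
\tau|_{y=0}=\sigma|_{y=0}=0,
\]
such that $N':=\chi^*N^h$ is trivial on $s=0$. Assume that the period maps
agree modulo $(y)^k$. By lemma \ref{lead} (b) the form $\Phi$ has its
values, hence its coefficients, in the module $\AAA=\im\kappa_{M^h}$.
By lemma \ref{lead} (c) it can be removed by changing $\tau$ and $\sigma$
in degree $k$. So a formal $\chi$ exists, and by Artin's theorem a
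convergent one.

As $N^h$ is inner over $N$, the relations
$C_{\paa/\paa s_\alpha}=h_\alpha(C_0,...,C_m)$ hold in
$\AAA_{N^h}\otimes_{\OO_{N^h}}\C$. The differential of $\chi$ at $0$ fixes
$\paa/\paa t_i$ and $\paa/\paa s_\alpha$, so they hold in
$\AAA_{N'}\otimes_{\OO_{N'}}\C$ too. By Nakayama's lemma the algebra
$\AAA_{N'}$ is generated by $C_0,...,C_m$ and the $C_{\paa/\paa y_\beta}$.
Lemma \ref{key}, applied to $s_1,...,s_l$ in turn, shows that $N'$ is inner
over the trivial unfolding $\{s=0\}$, hence over $M$. So $M^h$ induces
$N'$, and therefore $N$. Thus $M^h$ is versal. The criterion for versality
follows from \eqref{imQ} and the end of part (I).

\medskip
{\bf Part (III).} If $\kappa_N$ is an isomorphism onto $\AAA$, then $N$ is
universal by part (II) and lemma \ref{lead} (c). Conversely, let $N$ be
universal. The submersion $N\to M^h$ of part (I), followed by its section,
must be the identity. So $N\cong M^h$ is a hull, and $C:\TT_N\to\AAA_N$ is
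surjective by Nakayama's lemma. Moreover,
\begin{equation}\label{inj}
C:\TT_N\to\AAA_N\text{ is injective for any universal unfolding }N.
\end{equation}
Indeed, if $C_Y=0$ then the flow $N\times\C\to N$ of $Y$ and the projection
induce the same unfolding, so $Y=0$. Reducing the isomorphism $C$ modulo
the ideal of $M$ shows that $\kappa_N$ is an isomorphism onto $\AAA$.

In that case $C:\TT_M\to\AAA$ is injective with free cokernel. Conversely,
this property makes the values of the $h_\alpha$ a basis of the cokernel,
and then $\kappa_{M^h}$ is an isomorphism onto $\AAA$.
\end{proof}

\section{Complete unfoldings}\label{s3}

\noindent
Directions in $\ZZ$ outside $\AAA$ need not be obstructed. We now determine
when a single unfolding realizes all of $\ZZ$.

\begin{definition}\label{dcomp}
(a) An unfolding $N$ is {\it complete} if it is versal and every unfolding
of finite order is a truncation of an unfolding induced by $N$.

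(b) Condition $(L_k)$ says: for every unfolding of order $k$, the algebra
$\ZZ^{(k)}$ is commutative and the restriction $\ZZ^{(k)}\to\ZZ$ is
surjective.
\end{definition}

\begin{theorem}\label{crit}
Consider any connection over $M$ of Poincar\'e rank $r$.

(a) An unfolding is complete if and only if $\im\kappa=\ZZ$. It is complete
and universal if and only if $\kappa$ is an isomorphism onto $\ZZ$.

(b) A complete unfolding exists if and only if $(L_k)$ holds for all
$k\geq0$. A complete universal unfolding exists if and only if in addition
$C:\TT_M\to\ZZ$ is injective with free cokernel.

(c) There is a number $k_0=k_0(n,r,m)$ with the following property. If the
rank of $\ad$ at $t$ is independent of $t\in M$, then it suffices in (b)
to require $(L_k)$ for $k\leq k_0$.
\end{theorem}

We need a form of Malgrange's theorem on privileged neighborhoods
\cite{Mal1}, and we recall the argument.

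\begin{lemma}\label{split}
An $\OO_M$-linear map $u:\OO_M^p\to\OO_M^q$ has a $\C$-linear right inverse
$\lambda:\im u\to\OO_M^p$ such that, for suitable arbitrarily small $\rho$,
one has $\|\lambda g\|_\theta\leq c\|g\|_\theta$ for all $g$ and all
$\theta\in[\frac12,1]$.
\end{lemma}

\begin{proof}
Order the monomials $t^\alpha e_j$ lexicographically by
$(|\alpha|,\alpha,j)$. Choose finitely many $g_\nu=\mu_\nu+g_\nu'\in\im u$
whose lowest monomials $\mu_\nu$ generate the lowest monomials of all
elements of $\im u$. Put $\rho_i=\delta^{1+\gamma^i}$ and give $e_j$ the
norm $\delta^{j\gamma^{m+1}}$, which changes $\|\cdot\|_\theta$ only up to
constants. For small $\gamma>0$ and then small $\delta>0$ one has
$\|g_\nu'\|_\theta\leq\frac12\|\mu_\nu\|_\theta$ for $\theta=1$, hence for
all $\theta\leq1$.

Assign each monomial to the first $\mu_\nu$ which divides it, if there is
one. This decomposes any series as $\sum a_\nu\mu_\nu+a'$. The operator
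$\sum a_\nu\mu_\nu+a'\mapsto\sum a_\nu g_\nu+a'$ differs from the identity
by an operator of norm $\leq\frac12$ which raises the lowest monomial.
The Neumann series gives $g=\sum a_\nu g_\nu+a'$ with
$\sum\|a_\nu\mu_\nu\|_\theta\leq2\|g\|_\theta$. If $g\in\im u$, then $a'=0$.
Put $\lambda g:=\sum a_\nu\www g_\nu$ for fixed preimages $\www g_\nu$ of
the $g_\nu$.
\end{proof}

\begin{proof}[Proof of theorem \ref{crit}]
(a) A complete unfolding yields all unfoldings of order $1$, so
$\im\kappa=\ZZ$. Conversely, suppose $\im\kappa_N=\ZZ$. For any unfolding,
lemma \ref{lead} (a) and (c) give order by order a formal solution
$\varphi$ of \eqref{per}, and Artin's theorem gives a convergent one.
The same induction works in finite order. There two continuations to order
$k$ differ by an element of $\ZZ$ in $F^{(k-1)}$, and adding $s^k\xi$ to
$\varphi$ adds $k\kappa_N(\xi)$ to $F^{(k-1)}$.

If $\kappa_N$ is injective, $\varphi$ is unique. If $\kappa_N(\xi)=0$ and
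$\xi\neq0$, start the induction for the trivial unfolding with
$(t,0)+s\xi$. A sufficiently close convergent approximation is an inducing
map different from the projection.

\medskip
(b) Elements of $\ZZ^{(k)}$ whose restrictions generate $\ZZ$ generate
$\ZZ^{(k)}$ over $\OO_M[s]$. This follows by induction, since the kernel of
$\ZZ^{(k)}\to\ZZ$ is $s\ZZ^{(k-1)}$.

If $N$ is complete, an unfolding of order $k$ is a truncation of some
$\varphi^*N$. The $\varphi^*C_X$, $X\in\TT_N$, are commuting elements of
$\ZZ^{(k)}$ whose restrictions generate $\ZZ$. This proves $(L_k)$.

Now assume all $(L_k)$. By the first observation the maps
$\ZZ^{(k)}\to\ZZ^{(k-1)}$ are surjective. Choose $\Phi_1,...,\Phi_l\in\ZZ$
which generate $\ZZ/C(\TT_M)$, and $\lambda$ as in lemma \ref{split} for
$u=\ad$. For $\eta\in\C^l$ define a formal solution of \eqref{evo} by
\begin{equation}\label{rec}
F^{(0)}:=\sum_\alpha\eta_\alpha\Phi_\alpha,\qquad
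F^{(k)}:=-\lambda\Bigl(\sum_{j=1}^k[B_i^{(j)},F^{(k-j)}]\bmod z^r\Bigr)_i.
\end{equation}
The argument of $\lambda$ lies in $\im\ad$, because $F\bmod s^k$ lifts to
$\ZZ^{(k)}$. For $|\eta|\leq1$ we get $f\ll c+cbf$, so $f\ll c/(1-cb)$.
By lemma \ref{conv} the solution converges uniformly in $\eta$.

Let $T$ be as in \eqref{gauge}. The coefficients $B_i^{(k)}$, $F^{(k-1)}$
and $T^{(k)}$ are forms of degree $k$ in $\eta$. So $B_i$ and $T$ are
holomorphic functions of $z$, $t$ and $y:=s\eta$, with $z\neq0$ for $T$.
Transform the trivial unfolding over $M\times\C^l$ by $T$. The result is
flat, and its components along $z\paa_z$ and $\paa/\paa t_i$ are the
$z^{-r}B_i$. It remains to bound the pole along $\paa/\paa y_\alpha$, that
is, to show that $\Psi:=z^rT^{-1}\paa T/\paa\eta_\alpha$ is holomorphic at
$z=0$. Flatness gives
\[
\frac{\paa B_i}{\paa\eta_\alpha}=\paa_i\Psi+z^{-r}[B_i,\Psi],\qquad
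\paa_s\Psi=\frac{\paa F}{\paa\eta_\alpha}+z^{-r}[\Psi,F].
\]
Fix $\eta$. We have $\Psi^{(0)}=0$. Suppose that
$\Psi^{(0)},...,\Psi^{(k)}$ are holomorphic at $z=0$. By the first equation
$\Psi$ defines an element of $\ZZ^{(k)}$. So does $F$, and $\ZZ^{(k)}$ is
commutative. By the second equation $\Psi^{(k+1)}$ is holomorphic.

We have obtained an unfolding with $\kappa(\paa/\paa y_\alpha)=\Phi_\alpha$.
It is complete by (a). The last claim of (b) follows from (a) as well: for
sufficiency, take the $\Phi_\alpha$ to be a basis of $\ZZ/C(\TT_M)$.

\medskip
(c) The tuple $B=(B_0,...,B_m)$ takes values in the finite dimensional
space ${\mathbb B}$ of tuples of rational matrices in $z$ for which
$(z-1)B_0$ and $B_1,...,B_m$ are polynomials of degrees $\leq r+1$ and
$<r$. The entries of $\ad$ are linear forms on ${\mathbb B}$. Choose a
minor $\Delta$ of largest size which is nonzero at $t=0$. Cramer's rule
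gives a basis $\Phi_\alpha(B)$ of the kernel of the rows occurring in
$\Delta$. Its entries lie in $\C[{\mathbb B}][\Delta^{-1}]$ and are
constant outside the columns of $\Delta$. As the rank is constant, the
$\Phi_\alpha(B^{(0)})$ form a basis of $\ZZ$.

Let ${\mathcal R}$ be the ring of differential polynomials on
${\mathbb B}$ with respect to $\paa_1,...,\paa_m$, with $\Delta^{-1}$ and
constants $\eta_\alpha$ adjoined. Put $F=\sum\eta_\alpha\Phi_\alpha(B)$ in
\eqref{evo} and delete the polar part at $z=0$ of the right side. The
result lies in ${\mathbb B}$. So the modified equation defines a derivation
$\paa_s$ of ${\mathcal R}$ commuting with $\paa_1,...,\paa_m$, and it has a
unique formal solution with initial value $B^{(0)}$.

Let $\Sigma\subset{\mathcal R}$ consist of the coefficients of
$[B_i,\Phi_\alpha]$ and $[\Phi_\alpha,\Phi_\beta]$ modulo $z^r$. Let $J_k$
be the radical differential ideal generated by the $\paa_s^j\Sigma$,
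$j\leq k$. By the Ritt--Raudenbush theorem \cite[ch. III]{Ko}, ascending
chains of such ideals in ${\mathcal R}$ are stationary. There are finitely
many minors, so $J_k=J_{k_0}$ for all $k\geq k_0$, with $k_0=k_0(n,r,m)$.

Suppose that $\Sigma$ vanishes on the formal solution modulo $s^k$. Then
nothing was deleted modulo $s^k$, and we have an unfolding of order $k$.
Its commutant lies in the span of the $\Phi_\alpha(B)$. By $(L_k)$ and
Nakayama's lemma it equals this span and is commutative. So $\Sigma$
vanishes modulo $s^{k+1}$. Thus $(L_0),...,(L_{k_0})$ imply that $J_{k_0}$,
and hence every $J_k$, vanishes on $B^{(0)}$. Therefore $\Sigma$ vanishes
on the whole formal solution.

This solution then satisfies \eqref{evo}, and all its commutants
$\ZZ^{(k)}$ are commutative. It satisfies \eqref{rec} with $\lambda$ given
by the inverse of the submatrix belonging to $\Delta$. The construction in
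(b) used nothing else.
\end{proof}

\begin{remarks}
(i) If $M$ is a point, a complete unfolding exists if and only if $B_0(0)$
is regular. So Malgrange's hypothesis is optimal for complete unfoldings.
Indeed, regularity gives $\AAA=\ZZ$. Conversely, the centralizer of $B_0$
over $\C\{z\}$ is a direct summand of rank $\geq n$, so the image of $\ZZ$
at $z=0$ has dimension $\geq n$. Also $z^{r-1}S\in\ZZ$ for every constant
$S$ commuting with $B_0(0)$. By $(L_0)$ the image lies in the bicommutant
$\C[B_0(0)]$, which therefore has dimension $n$.

(ii) In remark \ref{rex} (ii) take $V_0=V_1=\C^d$. Restrict the first
$(TE)$-structure there to any threefold whose tangent space at $0$ is
spanned by the unit matrix and two generators of the matrix algebra. Then
$\AAA$ has rank $4$, while $\ZZ=\OO_M\otimes(\C\oplus{\rm Hom}(V_0,V_1))$
has rank $1+d^2$. Tensor the unrestricted structure with the rank one
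connection $\ddd+\ddd(x_0/z)$, $x_0\in\C$. By theorem \ref{crit} (a) this
gives a complete universal unfolding.
\end{remarks}

\section{Construction theorem for F-manifolds}\label{s4}

\noindent
Without a cyclic vector the tangent bundle of a universal unfolding cannot
be identified with $\KK$. It can still be identified with the algebra
$\AAA$.

\begin{definition}\label{dF}\cite{HM1}
An {\it F-manifold} is a manifold with a commutative and associative
multiplication $\circ$ on the tangent bundle and a unit field $e$ such that
\begin{equation}\label{Fid}
\Lie_{X\circ Y}(\circ)=X\circ\Lie_Y(\circ)+Y\circ\Lie_X(\circ).
\end{equation}
An {\it Euler field} is a vector field $E$ with $\Lie_E(\circ)=\circ$.
\end{definition}

\begin{theorem}\label{Fman}
Consider a connection over $M$ of Poincar\'e rank $r$. Let $N$ be

(i) a universal unfolding, or

(ii) a hull of minimal dimension, in the case where $C:\TT_M\to\AAA$ is
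injective with free cokernel.

Then $C:\TT_N\to\AAA_N$ is bijective, and the formulas
\[
C_{X\circ Y}=-C_XC_Y,\qquad C_e=-\id,\qquad C_E=-\tfrac1r\,\UU
\]
make $N$ an F-manifold with Euler field.
\end{theorem}

For $r=1$ and $\AAA_N\cong\KK$ the last assertion is due to Hertling
\cite{He1}; see also \cite{DH}.

\begin{proof}
In case (i), $C$ is injective by \eqref{inj}, whose proof used only
universality. Given $a\in\AAA_N$, lemma \ref{flow} yields an unfolding
$N\times\C$ with $C_{\paa_s}|_{s=0}=a$. It is induced by some
$\varphi:N\times\C\to N$, and $\varphi|_N=\id$ by uniqueness. So $a=C_X$
for $X=\paa_s\varphi|_{s=0}$. In case (ii), $N\cong M^h$ and $\kappa_N$ is
an isomorphism onto $\AAA$. So $C$ is surjective by Nakayama's lemma, and
injective because its restriction to $M$ is.

The operator $L:=z^{-r}(D_XD_Y+D_{X\circ Y})$ preserves $\OO(H)$ and acts
on $\KK$. By \eqref{comm}, $[L,C_W]=C_{\vartheta W}$ with
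\[
\vartheta W=[X\circ Y,W]-X\circ[Y,W]-Y\circ[X,W].
\]
Hence $\vartheta$ is a derivation of $\circ$, and this is \eqref{Fid}.
Likewise $L:=\nabla_E+\frac1r\nabla_0$ acts on $\KK$, with
$[L,C_W]=C_{[E,W]+W}$. So $W\mapsto[E,W]+W$ is a derivation of $\circ$,
which means $\Lie_E(\circ)=\circ$.
\end{proof}

\section{Wronskian systems and undecidability}\label{s5}

\noindent
In this chapter $r=1$. A universal unfolding need not be complete, and the
following theorem shows what limits a criterion for its existence.

\begin{theorem}\label{undec}
(a) There is a $(TE)$-structure without a versal unfolding for which $\ZZ$
is commutative and $C:\TT_M\to\ZZ$ is injective with free cokernel.

(b) From a nonconstant $Q\in\Z[x_1,...,x_p]$ one can compute a
$(TE)$-structure, given by polynomial matrices over $\Q$, with the
following properties. If $Q$ has no zero in $\Z^p$, then $\QQ=\AAA$ and a
universal unfolding exists. Otherwise no versal unfolding exists.
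Hence no algorithm decides the existence of a universal unfolding.
\end{theorem}

A dot denotes $\paa/\paa t$ for a single variable $t$, and
$\Wr(f,g):=f\dot g-\dot fg$.

\begin{definition}\label{dW}
A {\it Wronskian system} is a finite system of equations for
$u\in\C\{t\}^q$, each of which sets a $\Q[t]$-linear combination of the
$u_\alpha u_\beta$ and the $\Wr(u_\alpha,u_\beta)$ equal to zero.
\end{definition}

\begin{lemma}\label{gadget}
From a Wronskian system one can compute a polynomial $(TE)$-structure over
$\Q$ such that $C:\TT_M\to\ZZ$ is injective with free cokernel and the
following holds.

(a) If $0$ is the only solution, then $\QQ=\AAA$ and the $(TE)$-structure
is its own universal unfolding.

(b) If a versal unfolding exists, then sums of solutions are solutions.
\end{lemma}

\begin{proof}
{\bf Part (I).} Let the coefficients of the system have degree $<d$.
Let $V$ be the vector space with coordinates $\gamma_0,\gamma_1$ and
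$v_{\alpha,j}$, $1\leq\alpha\leq q$, $0\leq j\leq d$. Put
$a(t):=(t,t^2/2,0)\in V$ and $\widehat u:=(0,0,(t^ju_\alpha))$. One has
\begin{align*}
\Wr(u_\alpha,t^ju_\beta)+\Wr(t^ju_\alpha,u_\beta)&=2t^j\Wr(u_\alpha,u_\beta),\\
\Wr(u_\alpha,t^ju_\beta)-\Wr(t^ju_\alpha,u_\beta)&=2jt^{j-1}u_\alpha u_\beta.
\end{align*}
So the equations read $\omega_\nu(\widehat u,\paa_t\widehat u)=0$ with
constant skew forms $\omega_\nu$ in the $v_{\alpha,j}$. Let
$\omega:V\times V\to W$ be the skew map whose components are the
$\omega_\nu$, the form $\gamma_0\wedge\gamma_1$, and the forms
$\gamma_0\wedge v_{\alpha,j+1}-\gamma_1\wedge v_{\alpha,j}$ for $j<d$. Then
\begin{equation}\label{polar}
\omega(\dot a,f)=0\iff f=g\dot a+\widehat u\ \text{ for some }g\text{ and }u.
\end{equation}

{\bf Part (II).} Let $\Lambda=\C\oplus V\oplus W$ be the associative unital
algebra with $vv'=\omega(v,v')$ and $VW=WV=WW=0$. Embed it in
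$\End_\C\Lambda$ by left multiplication, and let $\Lambda'$ be the algebra
of right multiplications. Each is the commutant of the other. Put
\[
P:=\C[\beta_1,\beta_2,\beta_3]/
(\beta_2^2,\ \beta_3^2,\ \beta_1\beta_3,\ \text{all cubic monomials}).
\]
Its part $P_2$ of degree $2$ has the basis $\beta_1^2$, $\beta_1\beta_2$,
$\beta_2\beta_3$. Let $\Gamma$ be the grading operator of
$K:=P\otimes\Lambda$. The subalgebra
\[
\cc:=\C\oplus\beta_1(\C\oplus W)\oplus\beta_2\Lambda'\oplus\beta_3\Lambda
\oplus(P_2\otimes\End_\C\Lambda)
\]
of $\End_\C K$ is commutative, and it commutes with $\beta_1V$.

Its commutant is exactly $\cc\oplus\beta_1V$. Indeed, the commutant is
graded, and it lies in $P\otimes\End_\C\Lambda$ because $P\subset\cc$.
Elements of degree $0$ commute with $P_2\otimes\End_\C\Lambda$ and so are
scalars. If $\sum\beta_jg_j$ commutes with $\beta_2\Lambda'$ and
$\beta_3\Lambda$, then $g_1,g_3\in\Lambda$ and $g_2\in\Lambda'$.

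Over $M:=\cc\times\C$ with coordinates $(x,t)$ consider
\begin{equation}\label{ex}
\Omega=\frac1z\,\ddd(x+\beta_1a)
+\Bigl(\frac{[\Gamma,x]-x}{z}+\Gamma\Bigr)\frac{\ddd z}{z}.
\end{equation}
Since $[\Gamma,x]-x\in\cc$ and
$[\beta_1v,\beta_1v']=2\beta_1^2\omega(v,v')$, such a matrix is flat for
any map $a$ to $V$ with $a^*\omega=0$. This holds for our curve. It also
holds for $a+y\widehat u$ if $u$ is a solution. So each solution gives an
unfolding with $\kappa(\paa_y)=\beta_1\widehat u$.

The elements of $\ZZ$ are the $F=F_\cc+\beta_1f$ with
$F_\cc\in\OO_M\otimes\cc$ and $f$ as in \eqref{polar}. Thus $C$ is
injective, and $F\mapsto u$ identifies $\ZZ/C(\TT_M)$ with $\OO_M^q$.

{\bf Part (III).} We claim that for $F\in\QQ$ the vector $u(x,t)$ solves
the system for every $x$. By definition of $\QQ$ there is an endomorphism
$S$ with
\[
[C_Y,S]=[F,Y(F)]=2\beta_1^2\,\omega(f,Y(f))
\]
for all constant vector fields $Y$. We use only those $Y$ for which $C_Y$
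has degree $1$, so we may take $S$ of degree $1$. On $1\otimes\Lambda$
write $S=\sum\beta_jS_j$. For $g\in\OO_M\otimes\End_\C\Lambda$ one has there
\[
[\beta_ig,S]-[\beta_i,S]g=\beta_i[g,S]=\sum_j\beta_i\beta_j[g,S_j].
\]
Take $i=2$ and $g\in\Lambda'$. The left side is a multiple of $\beta_1^2$,
so $[g,S_1]=0$. Hence $S_1$ has values in $\Lambda$. Let $v$ be its
component in $V$. Now take $i=1$ and $g=\dot a$. As $WV=0$, the coefficient
of $\beta_1^2$ gives
\[
2\omega(f,\dot f)=[\dot a,S_1]=2\omega(\dot a,v).
\]
The forms $\omega_\nu$ do not involve $\gamma_0$ and $\gamma_1$. So
$\omega_\nu(\widehat u,\paa_t\widehat u)=0$, as claimed.

In case (a) it follows that $\QQ\subset C(\TT_M)$. So
$\QQ=\AAA=C(\TT_M)$, and theorem \ref{main} (b) applies. In case (b) the
image of $\kappa$ for a versal unfolding is a module which contains
$\beta_1\widehat u$ for all solutions $u$. It lies in $\QQ$ by \eqref{imQ},
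and the claim applies to sums.
\end{proof}

Integrality is expressed by a Riccati equation of confluent hypergeometric
type.

\begin{lemma}\label{ricc}
For $b\in\C$ the equation $t^2\Wr(f,g)-fg=b(g^2-tf^2)$ has a meromorphic
solution $(f,g)\neq(0,0)$ at $t=0$ if and only if $b^2\in\Z$.
\end{lemma}

\begin{proof}
For $b=0$ take $(1,0)$. Otherwise $f\neq0$, and for $v=bg/f$ and $\nu=b^2$
the equation becomes $t^2\dot v=v+v^2-\nu t$. A meromorphic solution has no
pole, and $v(0)\in\{0,-1\}$. Replacing $v(t)$ by $-1-v(-t)$ exchanges the
two values and the sign of $\nu$.

If $v(0)=0$, then $v=\nu t+O(t^2)$. So $v=-t^2\dot\phi/\phi$ with a
convergent series $\phi=\sum_{k\geq0}c_kt^{k-\nu}$, $c_0=1$. The equation
for $v$ is equivalent to
\[
(k+1)c_{k+1}=(\nu-k)(\nu-k-1)c_k.
\]
The series so defined converges if and only if it terminates, that is, if
and only if $\nu\in\Z_{\geq0}$.
\end{proof}

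\begin{proof}[Proof of theorem \ref{undec}]
(a) Apply lemma \ref{gadget} to the equation $u_1u_2=0$, with $d=1$ and
$\omega_1=\frac12(v_{1,0}\wedge v_{2,1}-v_{1,1}\wedge v_{2,0})$. Then
$\omega(\widehat u,\widehat u')=0$ for all $u,u'$, so $\ZZ$ is commutative.
The solutions are not closed under addition.

(b) Put $\delta=\deg Q$. Consider nonzero vectors $b=(b_0,...,b_p)$,
$(f_i,g_i)$ for $i=1,...,p$, and $e=(e_1,e_2)$ of meromorphic germs, subject to
\begin{equation}\label{sys}
\begin{gathered}
b_0^{2\delta}\,Q(b_1^2/b_0^2,...,b_p^2/b_0^2)=0,\qquad
\Wr(b_0,b_i)=0,\qquad e_1e_2=0,\\
b_0\bigl(t^2\Wr(f_i,g_i)-f_ig_i\bigr)=b_i(g_i^2-tf_i^2).
\end{gathered}
\end{equation}
If $b_0=0$, then some $b_i\neq0$ and $g_i^2=tf_i^2$, which is impossible.
So the $b_i/b_0$ are constants. By lemma \ref{ricc}, the system is solvable
if and only if $Q$ has an integer zero.

Let $u$ be the vector of all monomials of multidegree $(\delta,1,...,1)$ in
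these $p+2$ vectors. Multiply each equation in \eqref{sys} by all monomials
which bring it to the multidegree $(2\delta,2,...,2)$. This gives an
equivalent system, since the vectors are nonzero. It is a Wronskian system
in $u$, because
\[
2\mu\mu'\Wr(f,g)=\Wr(\mu f,\mu'g)+\Wr(\mu'f,\mu g).
\]
Add the quadratic equations of the Segre--Veronese embedding. Then the
nonzero solutions $u$ are exactly the holomorphic monomial vectors of
solutions of \eqref{sys}; a scalar factor can be absorbed in $e$.

If $Q$ has no integer zero, lemma \ref{gadget} (a) applies. If it has one,
choose holomorphic $b,f_i,g_i$ solving \eqref{sys}. Then $e=(1,0)$ and
$e=(0,1)$ give two solutions $u$. Their sum belongs to $e=(1,1)$ and is not
a solution. By lemma \ref{gadget} (b) there is no versal unfolding.
Finally, no algorithm decides whether $Q$ has an integer zero \cite{Mat}.
\end{proof}

\begin{remark}
For the $(TE)$-structures \eqref{ex} the map $\ad$ has constant rank, by
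\eqref{polar}. So within one class of connections the existence of a
complete universal unfolding depends on finitely many conditions $(L_k)$,
while the existence of a universal unfolding is undecidable. In the family
of theorem \ref{undec} (b), the hypothesis $\QQ=\AAA$ of theorem \ref{main}
is necessary as well as sufficient.
\end{remark}

\begin{thebibliography}{HLYZZ}

\bibitem[Ar]{Ar} M. Artin: On the solutions of analytic equations.
Invent. Math. {\bf 5} (1968), 277--291.

\bibitem[Co]{Co} G. Cotti: On the universality of integrable deformations
of solutions of degenerate Riemann--Hilbert--Birkhoff problems.
arXiv:2112.14577.

\bibitem[DH]{DH} L. David, C. Hertling: Meromorphic connections over
F-manifolds. arXiv:1912.03331.

\bibitem[DL]{DL} J. Denef, L. Lipshitz: Power series solutions of algebraic
differential equations. Math. Ann. {\bf 267} (1984), 213--238.

\bibitem[Gi]{Gi} A. Givental: Explicit reconstruction in quantum cohomology
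and K-theory. Ann. Fac. Sci. Toulouse Math. {\bf 25} (2016), 419--432.

\bibitem[He1]{He1} C. Hertling: $tt^*$ geometry, Frobenius manifolds, their
connections, and the construction for singularities.
J. Reine Angew. Math. {\bf 555} (2003), 77--161.

\bibitem[He2]{He2} C. Hertling: Rank 2 bundles with meromorphic connections
with poles of Poincar\'e rank 1. SIGMA {\bf 17} (2021), 082.

\bibitem[HM1]{HM1} C. Hertling, Yu. Manin: Weak Frobenius manifolds.
Int. Math. Res. Notices 1999, 277--286.

\bibitem[HM2]{HM2} C. Hertling, Yu. Manin: Unfoldings of meromorphic
connections and a construction of Frobenius manifolds. arXiv:math/0207089.

\bibitem[HLYZZ]{HLYZZ} T. Hinault, C. Li, T.Y. Yu, C. Zhang, S. Zhang:
Unfolding of equivariant F-bundles and application to the mirror symmetry
of flag varieties. arXiv:2505.09950.

\bibitem[Ir]{Ir} H. Iritani: Quantum D-modules and generalized mirror
transformations. Topology {\bf 47} (2008), 225--276.

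\bibitem[Ka]{Ka} Y. Kawamata: Unobstructed deformations. A remark on a
paper of Z. Ran. J. Algebraic Geom. {\bf 1} (1992), 183--190.

\bibitem[Ko]{Ko} E.R. Kolchin: Differential algebra and algebraic groups.
Academic Press, 1973.

\bibitem[Mal1]{Mal1} B. Malgrange: Frobenius avec singularit\'es, I.
Codimension un. Publ. Math. IHES {\bf 46} (1976), 163--173.

\bibitem[Mal2]{Mal2} B. Malgrange: Deformations of differential systems, II.
J. Ramanujan Math. Soc. {\bf 1} (1986), 3--15.

\bibitem[Mat]{Mat} Yu. Matiyasevich: Hilbert's tenth problem.
MIT Press, 1993.

\bibitem[Re]{Re} T. Reichelt: A construction of Frobenius manifolds with
logarithmic poles and applications. arXiv:0808.2698.

\bibitem[Sab]{Sab} C. Sabbah: Integrable deformations and degenerations of
some irregular singularities. arXiv:1711.08514.

\bibitem[Sh]{Sh} Y. Shamoto: Mixed trTLEP-structures and mixed Frobenius
structures. arXiv:1512.08885.

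\end{thebibliography}

\end{document}
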